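# Boundary Holonomy of Maximal Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which conjugacy classes of $\mathrm{Sp}(2n,\mathbb R)$ can be prescribed as the boundary holonomies of a maximal representation, for every surface with boundary and every Jordan type. For the pair of pants we show that the moduli of the boundary eigenvalues are free coordinates. We also count the connected components of the space of maximal representations of the pair of pants with given generic boundary holonomy.

## 1. Introduction

### 1.1. Length Parameters and Boundary Holonomy

Fenchel–Nielsen coordinates rest on two facts: any three lengths bound a hyperbolic pair of pants, and they determine it. This paper is about what replaces these facts for maximal representations into $\mathrm{Sp}(2n,\mathbb R)$, the higher rank analogues of hyperbolic structures studied in [BIW].

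Let $\Gamma_{0,3}=\langle C_1,C_2,C_3\mid C_3C_2C_1\rangle$. Let $\Omega$ be the cone of positive definite symmetric matrices and $\bar B\subset\mathrm{GL}(n,\mathbb R)$ the set of matrices of spectral radius at most $1$. Put
$$\tilde R=\{(X_1,X_2,X_3)\in \mathrm{GL}(n,\mathbb R)^3\mid X_3(X_2^\top)^{-1}X_1\in\Omega\},\qquad R=\tilde R\cap\bar B^3 .$$

**Theorem 1.1.1** (Strubel [Str]). *There is an explicit homeomorphism $R/\mathrm O(n)\to\mathrm{Rep}_{max}(\Gamma_{0,3},\mathrm{Sp}(2n,\mathbb R))$.*

To make signs symmetric we compose it with $(X_1,X_2,X_3)\mapsto(-X_1,X_2,-X_3)$. Then $\varrho(C_i)$ is conjugate to $b(X_i,S_i)$ for some $S_i\in\Omega$, where
$$b(X,S)=-\begin{pmatrix}X&0\\ (X^\top)^{-1}S&(X^\top)^{-1}\end{pmatrix}.$$
For $X\in\bar B$, the conjugacy class $\mathcal B(X)$ of $b(X,S)$ depends only on the conjugacy class of $X$ and determines it (Lemma 2.3.1). We call $X$ the *length parameter* of this class.

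The three length parameters in Theorem 1.1.1 are coupled by an equation. Strubel points out that he can prescribe two of their conjugacy classes but not the third [Str, §6.1]. We therefore study
$$M(X_1,X_2,X_3)=\{[\varrho]\in\mathrm{Rep}_{max}(\Gamma_{0,3},\mathrm{Sp}(2n,\mathbb R))\mid \varrho(C_i)\in\mathcal B(X_i)\}.$$
Our first result says exactly which length parameters occur.

**Theorem 1.1.2.** *Let $X_1,X_2,X_3\in\bar B$. Then $M(X_1,X_2,X_3)$ is non-empty if and only if the following hold.*

*(i) $\det(X_1X_2X_3)>0$.*

*(ii) Whenever $\lambda_1,\lambda_2,\lambda_3\in\mathbb C$ satisfy $d:=\sum_i\dim\ker(X_i-\lambda_i)-2n>0$, the $\lambda_i$ are real with positive product, and each $X_i$ has at least $d$ Jordan blocks of size one with eigenvalue $\lambda_i$.*

*(iii) If one $X_i$ is scalar and the other two have minimal polynomials of degree two, then the constant terms of these polynomials have the same sign.*

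If one $X_i$ has distinct eigenvalues and another is not scalar, only (i) remains.

Next we split off the lengths. Every $X\in\bar B$ is conjugate to $e^{-\ell_1}U_1\oplus\dots\oplus e^{-\ell_k}U_k$, where the $U_j$ have their eigenvalues on the unit circle and $\ell$ lies in
$$\Lambda_k=\{0\le\ell_1<\dots<\ell_k\}.$$
We call $\ell$ the *lengths* of $X$, and the sequence of conjugacy classes of the $U_j$ its *type*.

**Theorem 1.1.3.** *Fix three types with $k_1,k_2,k_3$ terms. The space of classes of maximal representations of $\Gamma_{0,3}$ whose length parameters have these types is homeomorphic to a product*
$$\Lambda_{k_1}\times\Lambda_{k_2}\times\Lambda_{k_3}\times M,$$
*whose first three coordinates are the lengths. In particular $M(X_1,X_2,X_3)\cong M$ depends only on the types.*

For $n=1$ a non-empty $M$ is a point. For $n\ge2$ it can be disconnected. Call $(X_1,X_2,X_3)$ *positive* if, possibly after multiplying two of the matrices by $-1$, none has a negative real eigenvalue.

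**Theorem 1.1.4.** *Suppose that each $X_i\in\bar B$ has $n$ distinct complex eigenvalues and that $\det(X_1X_2X_3)>0$. Let $r$ be the number of $X_i$ without real eigenvalue, and put $\nu=2^{\max(r-1,0)}$. The number of connected components of $M(X_1,X_2,X_3)$ is*

| | positive triple | otherwise |
|---|---|---|
| $n=2$ | $\max(2,r+1)$ | $1$ |
| $n\ge3$ | $3\nu$ | $\nu$ |

As an application we settle the existence question for all other surfaces. Every boundary holonomy of a maximal representation lies in some $\mathcal B(X)$, so no case is omitted.

**Theorem 1.1.5.** *Let $\Sigma_{g,m}$ have negative Euler characteristic, with $m\ge1$ and $(g,m)\ne(0,3)$, and let $X_1,\dots,X_m\in\bar B$. A maximal representation with boundary holonomies in $\mathcal B(X_1),\dots,\mathcal B(X_m)$ exists if and only if $\prod\det X_i>0$, with one exception. If $(g,m)=(0,4)$ and all $X_i$ are scalar, it exists if and only if the product of the four scalars is positive.*

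### 1.2. More on the Results

Since [Str], spaces of framed maximal and positive representations have been parametrized by Alessandrini, Guichard, Rogozinnikov and Wienhard [AGRW, GRW]. Magnani [Ma] constructed arc coordinates for $\mathrm{PSp}(4,\mathbb R)$. These works leave the boundary holonomy free. Kydonakis, Sun and Zhao [KSZ] count components of maximal parabolic Higgs moduli spaces for special weights. We know of no earlier determination of the possible boundary classes for $n\ge2$. The factor $3$ in Theorem 1.1.4 parallels the count $3\cdot2^{2g}$ for closed surfaces [GGM]; it is absent from Strubel's count with free boundary.

Several ingredients are borrowed.

- Spectra of products of two conjugacy classes were studied by Silva [Si] and Iglésias–Silva [IS]. Proposition 3.1.2 is essentially a case of their work; we include a short proof.
- The changes of framing in Section 4 are modelled on the Weyl group action of Fock and Goncharov [FG].
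- The coordinates of Section 5 combine the determinants of [FG] with those of Gekhtman, Shapiro and Vainshtein [GSV], where an exchange relation involving the characteristic polynomial also appears.
- Counting real components by transvections is the method of [SSVZ, Ze].

Theorems 1.1.2, 1.1.3 and 1.1.5 hold for all conjugacy classes. We do not count components when a length parameter has a repeated eigenvalue, and we do not determine the homeomorphism type of $M$.

### 1.3. Guide for the reader

Section 2 translates the problem into linear algebra. Sections 3 and 4 prove Theorems 1.1.2 and 1.1.3. Section 5 constructs the coordinates used in Section 6 to prove Theorem 1.1.4. Section 7 treats the other surfaces.

## 2. Preliminaries

### 2.1. Notations

We write $A\sim A'$ for conjugacy in $\mathrm{GL}(n,\mathbb R)$ and $\operatorname{comp}(h)$ for the companion matrix of a monic polynomial $h$. Let $\iota(A)$ be the largest dimension of a complex eigenspace of $A$. It equals the number of non-trivial invariant factors. We call $A$ *cyclic* if $\iota(A)=1$, and *quadratic* if its minimal polynomial has degree two.

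A representation is maximal if its Toledo invariant equals $n|\chi(\Sigma)|$. This holds if and only if its restrictions to all pieces of a pants decomposition are maximal [BIW].

### 2.2. The Pair of Pants

Besides Theorem 1.1.1 we use the following.

**Proposition 2.2.1** ([Str, §§3.4, 4]). *There is a triple of Lagrangians $(L_1^0,L_2^0,L_3^0)$ with stabilizer $\mathrm O(n)$ that has these properties.*

*(i) If $\varrho$ is maximal and $L_i$ is any Lagrangian fixed by $\varrho(C_i)$, then $(L_1,L_2,L_3)$ lies in the orbit of $(L_1^0,L_2^0,L_3^0)$.*

*(ii) The formulas of Theorem 1.1.1 identify $\tilde R$, equivariantly for $\mathrm O(n)$, with the space of maximal representations for which $\varrho(C_i)$ fixes $L_i^0$.*

In [Str] these Lagrangians are $0$, $I$ and $\infty$. Conjugating the formulas there by the identity, $\left(\begin{smallmatrix}I&-I\\0&I\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ respectively turns $\varrho(C_i)$ into $b(X_i,S_i)$. With $S=X_3(X_2^\top)^{-1}X_1$ one finds
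$$S_1=X_1^\top X_1+S,\qquad S_2=I+X_1S^{-1}X_1^\top,\qquad S_3=I+X_3^\top S^{-1}X_3 .$$
Thus $\tilde R/\mathrm O(n)$ is the space of classes of *framed* maximal representations $(\varrho,L_1,L_2,L_3)$. The matrix $X_i$ is conjugate to the map induced by $-\varrho(C_i)$ on $\mathbb R^{2n}/L_i$.

### 2.3. Boundary Classes

**Lemma 2.3.1.** *Let $X\in\bar B$ and $S\in\Omega$. The conjugacy class of $b(X,S)$ in $\mathrm{Sp}(2n,\mathbb R)$ depends only on the class of $X$. The Jordan form of $b(X,S)$ determines that of $X$.*

*Proof.* The lower left block of $-b(X,S)-z$ is invertible. Eliminating it shows that this matrix has the same elementary divisors as
$$(X-z)S^{-1}(I-zX^\top).$$
For $|z|<1$ the last factor is invertible, so inside the unit disc the Jordan blocks of $-b(X,S)$ are those of $X$. The blocks outside the closed disc follow by symplectic symmetry.

For $|z|=1$ the product equals $-z(X-z)S^{-1}(X-z)^*$. The sizes of the Jordan blocks at $\lambda$ are the non-zero orders of vanishing of the singular values as $z\to\lambda$. Hence each Jordan block of $X$ on the unit circle doubles in size, as is familiar from Riccati theory [LR].

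So the Jordan form of $b(X,S)$ is independent of $S$ and determines that of $X$. Symplectic matrices with the same Jordan form are conjugate in $\mathrm{Sp}(2n,\mathbb C)$. Real conjugacy classes are open in the real points of a complex class, and $\Omega$ is connected, so the real class is independent of $S$. Conjugation of $X$ is realized by block diagonal symplectic matrices. ∎

Let $\mathcal C_1,\mathcal C_2,\mathcal C_3$ be the classes of $X_1,X_2^{-1},X_3$. Substituting $A_1=X_1$, $A_2=(X_2^\top)^{-1}$, $A_3=X_3$ in Theorem 1.1.1 gives
$$M(X_1,X_2,X_3)\cong\{(A_1,A_2,A_3)\in\mathcal C_1\times\mathcal C_2\times\mathcal C_3\mid P:=A_3A_2A_1\in\Omega\}/\mathrm O(n).\tag{2.1}$$
Equivalently, a point is a triple for which $P$ has positive eigenvalues, together with an inner product making $P$ self-adjoint, up to $\mathrm{GL}(n,\mathbb R)$. In particular $M\neq\emptyset$ if and only if some product $P$ is diagonalizable with positive eigenvalues.

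## 3. Existence of Representations of $\Gamma_{0,3}$

### 3.1. Products of Two Conjugacy Classes

Let $A$ be non-scalar with minimal polynomial $q$, so that $A\sim\operatorname{comp}(q)\oplus\tilde A$. A *reduction* of $A$ is a matrix $A^\flat=\operatorname{comp}(h)\oplus\tilde A$, where $h$ is monic of degree $\deg q-2$ and $h(0)\ne0$. If $h$ is prime to $q$ and $n\ge3$, then
$$\iota(A^\flat)=\max(1,\iota(A)-1).\tag{3.1}$$

**Lemma 3.1.1.** *Let $C$ be a product of conjugates of reductions $A^\flat$ and $B^\flat$, and let $x,y\in\mathbb R$ satisfy $xy\det C=\det AB$. Then some product of conjugates of $A$ and $B$ is block upper triangular with diagonal blocks $x,C,y$.*

*Proof.* Let $w$ be a cyclic vector of $H=\operatorname{comp}(h)$ and let $\beta\ne0$. The matrix
$$\begin{pmatrix}\gamma&\eta&\alpha\\ w&H&0\\ \beta&0&0\end{pmatrix}$$
is cyclic, with characteristic polynomial $s\,h(s)\big(s-\gamma-\eta(s-H)^{-1}w-\alpha\beta/s\big)$. By partial fractions we can choose $\gamma,\eta,\alpha$ so that this equals $q$. Hence $A\sim um$, where $u$ is block upper unitriangular and
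$$m=\begin{pmatrix}0&0&\alpha\\0&A^\flat&0\\ \beta&0&0\end{pmatrix}.$$
Here $\beta$ is arbitrary and $A^\flat$ may be replaced by any conjugate. Likewise $B\sim u'm'\sim m'u'$. The product $umm'u'$ has diagonal blocks $\alpha\beta'$, $C$, $\beta\alpha'$. Choose $\beta'$ so that $\alpha\beta'=x$. ∎

**Proposition 3.1.2.** *Suppose $\iota(A)+\iota(B)\le n$ and $\det AB>0$. If both matrices are quadratic, suppose that the constant terms of their minimal polynomials have the same sign. Then some product of conjugates of $A$ and $B$ has $n$ distinct positive eigenvalues.*

*Proof.* A quadratic matrix has $\iota\ge n/2$, with equality only if it is a sum of copies of one $2\times2$ block. So if both matrices are quadratic, we apply Lemma 3.1.1 to each block. This covers $n=2$.

Otherwise we may assume that the minimal polynomial of $A$ has degree at least $3$, and that $A$ is cyclic if one of the two is. Choose $B^\flat$ as in (3.1).

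If $B^\flat$ is scalar, then $A$ is cyclic by (3.1). Then $A^\flat$ has arbitrary non-zero spectrum, and we choose it so that $A^\flat B^\flat$ has distinct positive eigenvalues.

If $B^\flat$ is not scalar, choose $h$ for $A$ squarefree, prime to $q$, and such that $\det A^\flat B^\flat>0$. By (3.1), $\iota(A^\flat)+\iota(B^\flat)\le n-2$. Since $A^\flat$ has a simple eigenvalue, both reductions can be quadratic only if $n-2=2$, and then the sign condition is the determinant condition. So induction applies to $A^\flat,B^\flat$.

In both cases conclude by Lemma 3.1.1 with generic $x,y>0$. ∎

**Lemma 3.1.3.** *Some product $C$ of conjugates of $A$ and $B$ satisfies $\iota(C)\le\max(1,\iota(A)+\iota(B)-n)$. If neither factor is scalar, $C$ can be chosen with at least $\min(n,3)$ distinct eigenvalues.*

*Proof.* This is clear if a factor is scalar. Otherwise use (3.1), induction, and Lemma 3.1.1 with generic $x,y$. ∎

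### 3.2. Proof of Theorem 1.1.2

Conditions (i)–(iii) do not change when $X_2$ is inverted, so we may work with the $A_i$. The order of the factors is irrelevant, because $AB=B(B^{-1}AB)$.

*Necessity.* Let $P$ be diagonalizable with positive eigenvalues. Condition (i) is clear.

For (ii), the three eigenspaces have a common non-zero vector, so $\mu=\lambda_1\lambda_2\lambda_3$ is an eigenvalue of $P$ and $\mu>0$. Two of the eigenspaces have dimension greater than $n/2$. So two of the $\lambda_i$ are real, and hence all three are.

Let $E$ and $E^*$ be the spaces of common eigenvectors and eigencovectors for $(\lambda_1,\lambda_2,\lambda_3)$. Scott's inequality [Sc] states that if $g_1\cdots g_k=I$, then $\sum\operatorname{rk}(g_i-I)$ is at least $2n$ minus the dimensions of the spaces of invariant vectors and invariant covectors. Apply it to the $A_i/\lambda_i$ and $\mu P^{-1}$. With $p=\dim\ker(P-\mu)$ it gives
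$$\dim E+\dim E^*-p\ge d .$$
Now $E$ and $E^*$ lie in the right and left $\mu$-eigenspaces of $P$. These are dual to each other because $P$ is diagonalizable. So the pairing of $E$ with $E^*$ has rank at least $d$. This yields a common direct summand of dimension $d$ on which each $A_i$ acts as $\lambda_i$.

For (iii), let the non-scalar matrices be $A$ and $B$, with minimal polynomials satisfying $q_A(0)<0<q_B(0)$. If $u$ is an eigenvector of $AB$, the span of $u$ and $Bu$ is invariant under both. So all complex composition factors have dimension at most two. On an irreducible two-dimensional factor, $\det P$ would have the sign of $q_A(0)q_B(0)$, which is impossible. Hence $A$ and $B$ are simultaneously triangularizable. Since $A$ has real eigenvalues of both signs, so does $B$. This contradicts $q_B(0)>0$.

*Sufficiency.* We use induction on $n$; the case $n=1$ is clear.

Suppose first that $\sum\iota(A_i)\le2n$. Then at most one $A_i$ is scalar. If one is, apply Proposition 3.1.2 to the other two after absorbing the scalar. If none is, take $C$ from Lemma 3.1.3 for $A_2$ and $A_3$. Then $\iota(A_1)+\iota(C)\le n$, and $C$ is quadratic only if $n=2$. So Proposition 3.1.2 applies to $A_1$ and $C$.

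Suppose now that $d>0$ for some $(\lambda_i)$. By (ii), $A_i\sim A_i'\oplus(\lambda_i)$ with $\prod\lambda_i>0$. It suffices to check (i)–(iii) for the $A_i'$, and (i) is clear. Put $r_i=\operatorname{rk}(A_i-\lambda_i)$, so that $r_1+r_2+r_3=n-d$. Test (ii) on a triple $(\mu_i)$.

- If $\mu=\lambda$, then $d$ and the numbers of blocks of size one all drop by one.
- If $\mu_1\ne\lambda_1$ and $\mu_2\ne\lambda_2$, the three kernels have total dimension at most $r_1+r_2+n-1\le2(n-1)$. There is nothing to check.
- If only $\mu_1\ne\lambda_1$, the excess $d_\mu$ is the same for the $A_i$ and the $A_i'$. Only the block counts for $A_2'$ and $A_3'$ are in question. We have $d_\mu\le r_1-r_2-r_3\le n-2r_2-1$, while $A_2$ has at least $n-2r_2$ blocks of size one for $\lambda_2$. So $A_2'$ has at least $d_\mu$, and likewise $A_3'$.

Finally, $\sum\dim\ker(A_i'-\lambda_i)\ge2(n-1)$. If one $A_i'$ is scalar and the others are not, this forces each $\lambda_i$ to be an eigenvalue of $A_i'$. Then $A_i$ and $A_i'$ have the same minimal polynomial, so (iii) is inherited. ∎

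## 4. Length Coordinates

*Proof of Theorem 1.1.3.* We work in $\tilde R/\mathrm O(n)$, where lengths may be negative. Fix $i$ and write $X_i\sim\bigoplus e^{-\ell_a}U_a$. The following two operations leave the classes of the other two parameters unchanged.

*Shift.* Multiplying $X_i$ by a positive number preserves $\tilde R$ and adds a constant to all $\ell_a$.

*Flip.* Suppose the $|\ell_a|$ are non-zero and distinct. Then $\mathbb R^{2n}$ is the sum of $2k$ isotropic subspaces on which the eigenvalues of $\varrho(C_i)$ have the moduli $e^{\pm\ell_a}$. They are dual in pairs, and $L_i$ is the sum of one member of each pair. Exchanging the members for a chosen set of indices gives another fixed Lagrangian. By Proposition 2.2.1 this defines a new point of $\tilde R/\mathrm O(n)$, in which the chosen blocks are replaced by $e^{\ell_a}U_a^{-1}$. The operation is continuous and is its own inverse.

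Let $1\le j<k$ and $s>\ell_j-\ell_{j+1}$. Perform these steps:

1. Shift so that $\ell_1=1+|s|$.
2. Flip the blocks with $a>j$.
3. Shift by $-s/2$.
4. Flip the same blocks again.
5. Shift $\ell_1$ back to its original value.

Before step 4 the lengths are $\ell_a-s/2>0$ for $a\le j$ and $-(\ell_a+s/2)<0$ for $a>j$. Their absolute values are distinct, so the flip is defined. The result has the original type, and its lengths with $a>j$ have increased by $s$.

All steps are reversible and continuous jointly in the point and in $s$. Use them to make each gap $\ell_{j+1}-\ell_j$ equal to $1$ in turn, shift $\ell_1$ to $1$, and do this for $i=1,2,3$. Recording the original lengths together with the resulting point gives the required homeomorphism. Its inverse runs the steps backwards. Restricting to $\ell_1\ge0$ and applying Theorem 1.1.1 finishes the proof. ∎

## 5. Coordinates for Triples of Matrices

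We assume $n\ge3$ until the end of Section 6.3, where $n=2$ is treated.

### 5.1. Triples of Flags

Let $V$ be $\mathbb R^n$ or $\mathbb C^n$, and let $N$ be the upper unitriangular group. A *decorated flag* $F$ is a basis $(f_1,\dots,f_n)$ modulo $N$; put $F_a=f_1\wedge\dots\wedge f_a$. For three lists of vectors $F,G,H$, write $F_a\wedge G_b\wedge H_c$ as a number $\Delta_{abc}$ if $a+b+c=n$, and as a linear form $\varphi_{abc}$ if $a+b+c=n-1$. For $a+b+c=n-2$ the three-term Plücker relation reads
$$\Delta_{a+1,b,c+1}\,\varphi_{a,b+1,c}=\Delta_{a,b+1,c+1}\,\varphi_{a+1,b,c}+\Delta_{a+1,b+1,c}\,\varphi_{a,b,c+1}.\tag{5.1}$$

Given $F$, $G$ and $h_1,\dots,h_c$, the equations
$$\varphi_{abc}(h_{c+1})=\Delta_{a,b,c+1}\qquad(a+b=n-1-c)\tag{5.2}$$
form a square linear system for $h_{c+1}$ modulo $h_1,\dots,h_c$. Its determinant is $\pm\prod\Delta_{abc}$, taken over $a,b\ge1$ with $a+b=n-c$. Indeed, the system is diagonal in a basis of the quotient adapted to both $F$ and $G$, and such a basis exists generically.

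### 5.2. The Coordinates

Let $\mathcal X$ be the variety of triples of invertible matrices for which $P=A_3A_2A_1$ is upper triangular. Denote the diagonal of $P$ by $t$ and the characteristic polynomial of $A_i$ by $\chi_i$. Let $F^0$ be the standard decorated flag and $F^i=A_iF^{i-1}$, so that $F^3_a=t_1\cdots t_aF^0_a$.

The *central coordinates* are
$$z_{abc}=(-1)^{ac}F^0_a\wedge F^1_b\wedge F^2_c\qquad(a+b+c=n,\ \ a,b,c<n).$$
The sign makes this definition invariant under cyclic permutation of the three flags.

On *side* $i$ put $A=A_i$, $\delta=\det A$, $F=F^{i-1}$, $G=F^i$, $v=f_1$ and $h_c=A^{c+1}v$, so that $g_1=Av$. The coordinates of this side are
$$x_{ab}=x^i_{ab}=F_a\wedge G_b\wedge H_{n-a-b}\qquad(a,b\ge1,\ a+b\le n).$$
Thus on each side
$$\Delta_{abc}=x_{ab}\quad(a,b\ge1),\qquad \Delta_{0bc}=\delta\,x_{b1}\quad(b,c\ge1).\tag{5.3}$$

When working on one side we relabel the central coordinates cyclically so that $x_{ab}=z_{ab0}$ for $a+b=n$, and we count these two as one coordinate. On side $3$ the equality holds up to a monomial in $t$. Such monomials play no role and are omitted below.

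We obtain a family $(y_k)_{k\in I}$ of $(n-1)(2n-1)$ coordinates. The three $x^i_{11}$ are called *special*. Let $\mathcal X^\circ$ be the set where no coordinate vanishes.

**Proposition 5.2.1.** *Over $\mathbb R$ or $\mathbb C$, the map $(\chi_1,\chi_2,\chi_3,t,y)$ makes $\mathcal X^\circ$ a trivial principal $N$-bundle. The base consists of all data with $y_k\ne0$ and $\prod t_j=\prod\det A_i\ne0$.*

*Proof.* The $z_{ab0}$ and $F^1_n=\det A_1$ determine $F^1$ up to the free action of $N$. The systems (5.2) then determine $F^2$, and $t$ determines $F^3$. We recover each $A=A_i$ in three steps.

(a) In $V/\langle g_1\rangle$, the systems (5.2) with $b\ge1$ and the values (5.3) determine $h_1,\dots,h_{n-1}$, each modulo $g_1$ and its predecessors. The determinant for $h_{c+1}$ is $\pm\prod x_{ab}$ over $a+b=n-c$, $b\ge2$.

(b) The induced map $\bar A:V/\langle v\rangle\to V/\langle g_1\rangle$ must send the decorated flags $(f_2,\dots,f_n)$ and $(g_1,h_1,\dots,h_{n-2})$ to $(g_2,\dots,g_n)$ and $(h_1,\dots,h_{n-1})$. By (5.3) both pairs are transverse, and their determinants agree up to the common factor $\delta$. So there is exactly one such map. It solves the linear system
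$$\varphi_{0bc}\circ\bar A=\delta\,\varphi_{b,1,c-1}\quad(b,c\ge1),\qquad\varphi_{0,n-1,0}\circ\bar A=\delta\,\varphi_{n-1,0,0},\tag{5.4}$$
whose determinant is $\pm\delta^{n-2}\prod_{a=2}^{n-1}x_{a1}$.

(c) The lifts of $\bar A$ sending $v$ to $g_1$ are the maps $A_0+g_1\eta$, where $A_0$ is one lift and $\eta(v)=0$. All of them have determinant $\delta$, send $F$ to $G$, and have the prescribed $x_{ab}$. Their characteristic polynomials are
$$\det(s-A_0)-\eta\big(\operatorname{adj}(s-A_0)g_1\big).$$
Prescribing the coefficients of $s^{n-1},\dots,s$ amounts to prescribing $\eta(A_0^jg_1)$ for $0\le j\le n-2$. This is a linear system for $\eta$ with determinant $\pm x_{11}$.

Every step is rational and uniquely solvable on the given base. ∎

### 5.3. Walls

We attach a *wall equation* to each coordinate. On a side, $\Delta$ is given by (5.3).

**(W1)** For $x_{ab}=\Delta_{abc}$ with $b\ge2$ and $c\ge1$, and, reading $z$ for $\Delta$, for $z_{abc}$ with $a,b,c\ge1$:
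$$\Delta_{a+1,b,c-1}\Delta_{a,b-1,c+1}\Delta_{a-1,b+1,c}=-\Delta_{a+1,b-1,c}\Delta_{a,b+1,c-1}\Delta_{a-1,b,c+1}.$$

**(W2)** For $x_{ab}$ with $a+b=n$ and $b\ge2$: $\quad z_{a,b-1,1}\Delta_{a-1,b,1}=-z_{a-1,b,1}\Delta_{a,b-1,1}$.

**(W3)** For $x_{a1}$ with $2\le a\le n-2$: $\quad x_{1a}x_{a-1,2}=-x_{1,a-1}x_{a2}$.

**(W4)** For $x_{n-1,1}$: $\quad x_{1,n-1}z_{n-2,1,1}=-x_{1,n-2}z_{n-1,0,1}$.

**(W5)** For $x^i_{11}$: $\quad\chi_i(-x_{12}/x_{21})=0$.

**Proposition 5.3.1.** *If $y_k$ is the only coordinate vanishing at a point of $\mathcal X$, then its wall equation holds there.*

*Conversely, fix real data $\chi_i$, $t$ and $y_j\neq0$ $(j\ne k)$ as in Proposition 5.2.1 that satisfy the wall equation of $y_k$. Then $\mathcal X(\mathbb R)$ contains a path, defined for $|s|$ small, with these data and $y_k=s$.*

*Proof.* Run the reconstruction with $y_k=s$. If $y_k$ is a central coordinate on a side, begin with the two flags of another side and normalize $F^0$ afterwards. Then exactly one of the systems, say $L(s)u=w(s)$, has a determinant vanishing at $s=0$. The zero is simple, so $L(0)$ has corank one. The quotient spaces keep their dimension at $s=0$, since each $H_c$ by which we divide is a factor of a non-vanishing determinant.

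If $L(0)u=w(0)$ is solvable, then $\operatorname{adj}L(s)\,w(s)$ vanishes at $s=0$. So the solution extends analytically across $s=0$, and so do the solutions of the later systems. This gives the path. Conversely, a point of $\mathcal X$ provides a solution at $s=0$.

It remains to identify solvability with the wall equation. In the first four cases two rows of $L(0)$ are proportional, and the system is solvable exactly when their right-hand sides have the same ratio.

(W1) When $\Delta_{abc}=0$, relation (5.1) for $(a,b-1,c-1)$ and $(a-1,b,c-1)$ gives
$$\Delta_{a+1,b,c-1}\varphi_{a,b-1,c}=\Delta_{a+1,b-1,c}\varphi_{a,b,c-1},\qquad \Delta_{a,b+1,c-1}\varphi_{a-1,b,c}=-\Delta_{a-1,b+1,c}\varphi_{a,b,c-1}.$$
Comparing the right-hand sides in (5.2) gives (W1). For the central flags the signs $(-1)^{ac}$ cancel.

(W2) When $z_{ab0}=0$, relation (5.1) for the central flags gives
$$z_{a,b-1,1}\varphi_{a-1,b,0}=-z_{a-1,b,1}\varphi_{a,b-1,0}.\tag{5.5}$$
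For $b\ge2$ these forms are rows of the first system in (a), and we obtain (W2).

(W3), (W4) Put $c=n-1-a$. When $x_{a1}=0$, relation (5.1) for $(0,a-1,c)$ gives
$$x_{1,a-1}\varphi_{0ac}=x_{1a}\varphi_{0,a-1,c+1}.$$
If $c\ge1$, the corresponding right-hand sides in (5.4) satisfy $x_{a-1,2}\varphi_{a,1,c-1}=-x_{a2}\varphi_{a-1,1,c}$, by (5.1) for $(a-1,1,c-1)$. If $c=0$ they satisfy (5.5). Comparing ratios gives (W3) and (W4).

(W5) Let $x_{11}=0$ and $\varphi=\varphi_{1,1,n-3}$, which is non-zero because $x_{21}\ne0$. Relation (5.1) for $(0,1,n-3)$ and (5.4) give $\varphi\circ A=-(x_{12}/x_{21})\varphi$ for every lift $A$. Since the corank is one, the characteristic polynomials of the lifts are exactly those with this root and the given constant term. ∎

### 5.4. Sign Vectors

Fix $\chi_1,\chi_2,\chi_3$ as in Theorem 1.1.4. They have simple roots, so each determines its conjugacy class. Let $Y_{\mathbb C}\subset\mathcal X(\mathbb C)$ be the corresponding fibre.

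**Lemma 5.4.1.** *The variety $Y_{\mathbb C}$ is smooth, of codimension $3n$ in $\mathcal X$. On it each coordinate vanishes in codimension at least one, and two coordinates vanish together only in codimension at least two.*

*Proof.* We first prove the last assertion on $\mathcal X$, by an argument from [GLS]. The variety $\mathcal X$ is the product of $\mathrm{GL}_n^2$ and the triangular group, so its coordinate ring is factorial. Suppose an irreducible $p$ divides two coordinates. It has no zero on $\mathcal X^\circ$, so by Proposition 5.2.1 it is a unit times a Laurent monomial in the $y_l$. By Proposition 5.3.1, for each $l$ there is a point where only $y_l$ vanishes. There $p\ne0$, so the exponent of $y_l$ is zero. Thus $p$ is a unit, a contradiction.

For any flag $F$, the map $A\mapsto AF$ from the complexified class $\mathcal C_i$ to the flag variety is a submersion. Indeed, under the trace form a covector killing its differential is a nilpotent matrix commuting with $A$, hence zero. So $Y_{\mathbb C}$ is smooth of the stated dimension, and its projection to the product of any two classes is a submersion.

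Let $v_i$ be the vector $v$ of side $i$. Define the *defect* of a point as $\sum_i\operatorname{codim}\mathbb C[A_i]v_i$. Within a class, the matrices for which a given vector generates a subspace of codimension $j$ form a set of codimension $j$. For any two indices, the two summands of the defect depend only on the two corresponding matrices. Hence defect at least one occurs in codimension at least one, and defect at least two in codimension at least two.

Consider the deformations $A_i\mapsto\kappa_iA_i(I+v_i\eta_i)$, with $\kappa_i$ near $1$ and small covectors $\eta_i$. They preserve $\mathcal X$ and multiply each coordinate by a non-zero number. At a point of defect at most one they move $(\chi_1,\chi_2,\chi_3)$ submersively. Indeed, $\eta_i$ moves the characteristic polynomial on $\mathbb C[A_i]v_i$ freely, as in step (c), and $\kappa_i$ moves the remaining eigenvalue.

So a subvariety of codimension at most one in $Y_{\mathbb C}$, on which given coordinates vanish, sweeps out a set of at most that codimension in $\mathcal X$ on which they vanish. The lemma follows. ∎

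The three coefficients of a relation (5.1) form a *triangle* of coordinates. We use all relations for the central flags and those with $b\ge1$ on each side. Explicitly, the triangles are
$$\{z_{a+1,b,c+1},\,z_{a,b+1,c+1},\,z_{a+1,b+1,c}\}\quad\text{and}\quad\{x_{a+1,b},\,x_{a,b+1},\,x_{a+1,b+1}\},$$
with $a+b+c=n-2$, where $x_{0b}$ is read as $x_{b1}$.

Make $I$ a graph by joining two coordinates that share an odd number of triangles. The only pairs sharing two are $x^i_{12},x^i_{21}$ for $n\ge4$. By inspection, the neighbours of $k$ are the coordinates occurring an odd number of times in its wall equation. On $\mathbb F_2^I$, with basis $(\mathbf e_k)$, let $\omega$ be the adjacency form and put
$$Q(\xi)=\sum_k\xi_k+\sum_{\{j,k\}\text{ edge}}\xi_j\xi_k .$$

Record the signs of the coordinates as $(-1)^{\xi_k}$. A *move* at $k$ replaces $\xi$ by $\xi+\mathbf e_k$. It is *allowed* if the wall equation of $y_k$ has a solution with these signs and $t>0$. The equations give the following rules.

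- At a non-special $k$ the move is allowed when $\omega(\xi,\mathbf e_k)=1$. The only exception is $x^i_{1,n-1}$ when $\det A_i<0$, where the condition is $\omega(\xi,\mathbf e_k)=0$.
- At $k=x^i_{11}$ it is allowed when $\omega(\xi,\mathbf e_k)=1$ and $\chi_i$ has a positive root, or when $\omega(\xi,\mathbf e_k)=0$ and $\chi_i$ has a negative root.

Let $Y$ be the set of real points of $Y_{\mathbb C}$ with all $t_j>0$, and $Y'\subset Y$ the subset where $t_1>\dots>t_n$.

**Proposition 5.4.2.** *Both $\pi_0(Y)$ and $\pi_0(Y')$ are identified, compatibly with the inclusion, with $\mathbb F_2^I$ modulo allowed moves.*

*Proof.* By Lemma 5.4.1, deleting the points where two coordinates vanish does not change $\pi_0$, and the points where none vanishes are dense. By Proposition 5.2.1 the points with a given sign vector form a non-empty connected set. By Proposition 5.3.1, two such sets meet along a wall exactly when their sign vectors differ by an allowed move. This holds for every fixed $t$, so it applies to both $Y$ and $Y'$. ∎

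## 6. Connected Components

### 6.1. Orbits of Transvections

A *basic move* replaces a basis vector $u$ by $u+u'$, where $u'$ is another basis vector with $\omega(u,u')=1$. We use [SSVZ, Theorem 6.2] in the form recalled in [Se, §2].

**Theorem 6.1.1.** *In a finite graph with forms $\omega$ and $Q$ as above, let $J$ be a set of vertices and $U=\mathbb F_2^J$. Suppose the graph induced on $J$ is connected and has an induced subgraph that basic moves turn into the Dynkin diagram $E_6$. Consider the group generated by the maps $\xi\mapsto\xi+\omega(\xi,\mathbf e_k)\mathbf e_k$ for $k\in J$. Then in each coset of $U$ the non-fixed vectors form exactly two orbits, distinguished by $Q$.*

The theorem also covers moves allowed when $\omega(\xi,\mathbf e_k)=1+\epsilon_k$. Add a vertex joined to the $k$ with $\epsilon_k=1$ and fix its coordinate to be $1$. The invariant becomes $Q_\epsilon(\xi)=Q(\xi)+\sum\epsilon_k\xi_k$.

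**Lemma 6.1.2.** *The hypotheses hold for every $J\subset I$ containing all non-special coordinates.*

*Proof.* The $z_{abc}$ with $a,b,c\ge1$ form a connected subgraph, and every other central coordinate is adjacent to it. A coordinate $x_{ab}$ with $a+b<n$ is adjacent to $x_{a+1,b}$ if $b\ge2$, and to $x_{a2}$ if $b=1$. So the graph on $J$ is connected.

Let $p_0,\dots,p_4$ be the basis vectors of
$$z_{n-1,1,0},\quad z_{n-2,2,0},\quad z_{n-3,2,1},\quad z_{n-3,1,2},\quad z_{n-2,0,2},$$
and let $w$ be that of $z_{n-2,1,1}$. Then $w$ is adjacent to all $p_j$, and $p_1p_2p_3p_4$ is a path. There is no further edge, except $p_0p_1$ when $n=3$.

If $n=3$, first replace $p_0$ by $p_0+p_1$. Four basic moves turn the path into the path
$$p_2+p_3,\quad p_1+p_2+p_3,\quad p_1+p_2,\quad p_3+p_4,$$
and $w$ is adjacent only to its second vertex. The sixth vector is adjacent only to $w$ if $n\ge4$, and only to the first vertex if $n=3$. Both graphs are $E_6$. ∎

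### 6.2. Conjugation by Diagonal Matrices

The group $D$ of diagonal matrices with entries $\pm1$ acts on $Y$ by conjugation. Since $-I$ acts trivially, we may take $d\in D$ with $d_1=1$. Put $d_1\cdots d_a=(-1)^{\alpha(a)}$, so that $\alpha(0)=\alpha(1)=0$. Then $d$ translates sign vectors by the vector $\gamma$ with
$$\gamma(z_{abc})=\alpha(n)+\alpha(a)+\alpha(b)+\alpha(c),\qquad \gamma(x_{ab})=\alpha(n)+\alpha(a)+\alpha(b).$$
These vectors form a subspace $K$ of dimension $n-1$, which contains the all-ones vector $\mathbf 1$.

**Lemma 6.2.1.** *The radical of $\omega$ is $K$, and $Q$ vanishes on $K$.*

*Proof.* Conjugation preserves the wall equations, so $K$ lies in the radical. Let $\xi$ be in the radical. This means that $\xi$ sums to zero over the coordinates in each wall equation.

Subtracting an element of $K$, we can arrange $\xi(x^1_{a1})=0$ for all $a$. Then $\xi$ vanishes on side $1$, by induction on $a+b$:

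- (W5) gives $\xi(x_{12})=0$;
- (W3) gives the vanishing of the next $\xi(x_{a2})$;
- (W1) then equates the remaining values with the same $a+b$.

Next, (W2), (W4) and the central equations (W1) show, by induction on $c$, that $\xi(z_{abc})=\kappa(c)$ depends only on $c$, with $\kappa(0)=0$.

The same argument on side $2$ gives $\gamma\in K$ such that $\xi-\gamma$ vanishes on side $2$ and equals $\kappa'(a)$ on $z_{abc}$, with $\kappa'(0)=0$. Thus
$$\alpha(n)+\alpha(a)+\alpha(b)+\alpha(c)=\kappa(c)+\kappa'(a).$$
Comparing $(a,b,1)$ with $(a,b+1,0)$ gives $\alpha(b)+\alpha(b+1)=\kappa(1)$ for $0\le b\le n-2$. The case $b=0$ gives $\kappa(1)=0$, so $\alpha$ vanishes up to $n-1$. The index $(0,n-1,1)$ gives $\alpha(n)=0$. Hence $\gamma=0$, so $\xi$ vanishes on side $2$ and $\kappa=0$. By rotation $\xi$ also vanishes on side $3$.

For the second claim, note that each coordinate lies in one, two or three triangles. Those lying in two are the $x_{ab}$ with $a+b=n$ and the $x_{a1}$ with $2\le a\le n-2$. It follows that $Q(\gamma)$ is the number of triangles on which $\gamma$ is non-constant, plus the sum of $\gamma$ over these coordinates.

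As $Q$ is additive on $K$, we may take for $\alpha$ the indicator of $a\ge j$, with $2\le j\le n$. For $j=n$ we have $\gamma=\mathbf 1$, and the sum has $3(2n-4)$ terms.

For $j<n$, put $\theta=1$ if $2j\le n$ and $\theta=0$ otherwise. Modulo $2$ the contributions are as follows.

- A central triangle counts if one or two of its indices $a,b,c$ equal $j-1$. This gives $n-j+\theta$.
- A side triangle counts if $a$ or $b$ equals $j-1$. This gives $1+\theta$ on each side.
- The sum over the listed coordinates is $n-1-j$ on each side.

The total is even. ∎

**Proposition 6.2.2.** $\pi_0(M(X_1,X_2,X_3))\cong\pi_0(Y)/D$.

*Proof.* Use the description (2.1), and let $M'\subset M$ be the subset where $P$ has simple spectrum. A triangular matrix with distinct diagonal entries is conjugate to its diagonal by a unique element of $N$. Hence $\pi_0(M')=\pi_0(Y')/D$.

Any point of $M$ can be conjugated by $\mathrm O(n)$ so that $P$ is diagonal with non-increasing entries. The ambiguity is a product of orthogonal groups, each component of which meets $D$. This defines a map $M\to\pi_0(Y)/D$, locally constant by compactness of $\mathrm O(n)$. By Proposition 5.4.2 the composite
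$$\pi_0(M')\to\pi_0(M)\to\pi_0(Y)/D$$
is bijective. It remains to join each point of $M$ to $M'$.

The commutant $\mathfrak z$ of the three matrices is a subalgebra of $\mathbb R[A_1]$, so it is a product of copies of $\mathbb R$ and $\mathbb C$. It preserves the eigenspaces of $P$. So $P$ has an eigenbasis in which every element of $\mathfrak z$ is the sum of a diagonal and a skew-symmetric matrix. The admissible inner products form a convex set, so we may move within $M$ until this basis is orthonormal.

Choose a symmetric $W$ with zero diagonal that commutes with $P$ and has simple spectrum on each eigenspace of $P$; Jacobi matrices will do. Then $\operatorname{tr}(W\zeta)=0$ for all $\zeta\in\mathfrak z$. The differential of the product map on $\mathcal C_1\times\mathcal C_2\times\mathcal C_3$ has image $\mathfrak z^\perp P$. So there is an analytic curve of triples with $P(s)=P+sWP+O(s^2)$.

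By first order perturbation theory [Ka, Ch. II, §2], $P(s)$ has simple positive spectrum for small $s\ne0$. Its eigenvectors can be chosen to converge to an orthonormal common eigenbasis of $P$ and $W$. Declaring them orthonormal gives the required path. ∎

### 6.3. Proof of Theorem 1.1.4

By Propositions 5.4.2 and 6.2.2, we must count $\mathbb F_2^I$ modulo allowed moves and translations by $K$. These translations commute with the moves. Multiplying two matrices by $-1$ does not change $M$.

Let $J$ consist of all coordinates except the $r$ special ones whose $\chi_i$ has no real root, and let $U=\mathbb F_2^J$. A vector of $K$ takes the same value $\alpha(n)$ on all three special coordinates. So the $2^r$ cosets of $U$ form $\nu$ classes modulo $K$.

*Case 1: the triple is positive.* We may assume that no $\chi_i$ has a negative root. Then all $\det A_i>0$, and the moves are the transvections of Theorem 6.1.1. By Lemma 6.2.1, translation by $K$ preserves $Q$, so the non-fixed vectors give $2\nu$ classes.

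The fixed vectors form $U^\perp\supset K$, of dimension $r+\dim(U\cap K)$. This is $n-1$ if $r=0$, and $r+n-2$ otherwise. So they give $\nu$ further classes, and the total is $3\nu$.

*Case 2: some $\chi_i$ has real roots of both signs.* The move at $k=x^i_{11}$ is then always allowed. Apply Theorem 6.1.1 with one of the two rules at each such coordinate. A fixed vector $\xi$ is joined to the non-fixed vector $\xi+\mathbf e_k$.

Let $l=z_{n-2,1,1}$. It is not adjacent to $k$, and the neighbours of $k$ and of $l$ are different non-empty subsets of $J$. So each coset contains a vector $\xi$ that the chosen transvections move at $l$ but not at $k$. Then $\xi$ and $\xi+\mathbf e_k$ are both non-fixed and have different values of $Q_\epsilon$. Each coset is therefore a single class, and the total is $\nu$.

*Case 3: neither holds.* Then $r=0$, and we may assume that the real roots of $\chi_1$ are negative and those of $\chi_2,\chi_3$ positive. All determinants are positive, so $\epsilon_k=1$ only for $k=x^1_{11}$. A fixed vector would satisfy $\omega(\xi,\mathbf 1)=\sum\epsilon_k=1$, which is impossible. Translation by $\mathbf 1$ changes $Q_\epsilon$, so it exchanges the two orbits. The total is $1=\nu$.

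*The case $n=2$.* There are only the three coordinates $x^i=x^i_{11}$. When $x^i=0$, the vector $v$ is an eigenvector of every lift in step (c), with eigenvalue $-x^{i+1}/x^{i+2}$ up to a positive factor. So the wall equation says that this number is a root of $\chi_i$. With this change, Propositions 5.2.1, 5.3.1, 5.4.2 and 6.2.2 hold with the same proofs.

The group $D$ reverses all three signs. The four remaining classes are described by $\sigma_i=\operatorname{sign}(x^{i+1}x^{i+2})$, with $\sigma_1\sigma_2\sigma_3=1$. Move $i$ reverses $\sigma_{i+1}$ and $\sigma_{i+2}$, and it is allowed when $\chi_i$ has a root of sign $-\sigma_i$.

In Case 1 the class $(+,+,+)$ is isolated, and the other three are joined by $3-r$ edges of a triangle. This gives $\max(2,r+1)$ components. In Case 2 two polynomials have roots of both signs, and their moves connect all four classes. In Case 3 the three moves join $(+,-,-)$ to each of the other classes. ∎

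## 7. Application to Other Surfaces

*Proof of Theorem 1.1.5.* Fix a pants decomposition.

Let $\varrho$ be maximal. The two holonomies of an interior curve are inverse to each other, so they have the same Jordan form. By Lemma 2.3.1 their length parameters are conjugate. Multiplying condition (i) over all pairs of pants gives $\prod\det X_i>0$.

In the exceptional case write $X_i=\lambda_iI$, with the interior curve separating the boundaries $1,2$ from $3,4$. By (ii), the eigenvalues of its parameter have the sign of $\lambda_1\lambda_2$ and also that of $\lambda_3\lambda_4$. So $\prod\lambda_i>0$.

Conversely, assume the stated condition. The dual graph is connected, so we can give the interior curves signs such that, together with the signs of the $\det X_i$, the product on each pair of pants is positive. Give each interior curve a parameter with distinct real eigenvalues of modulus less than $1$ and with determinant of that sign.

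If the curve cuts off a pair of pants with two scalar boundary parameters $\lambda$ and $\lambda'$, take all its eigenvalues of the sign of $\lambda\lambda'$. This requirement arises from both sides of a curve only in the exceptional case, where the two signs agree by hypothesis.

Every pair of pants now satisfies Theorem 1.1.2. For $n\ge2$ it is either of the kind just described, or it has one parameter with distinct eigenvalues and another that is not scalar.

Finally, if $X$ has spectral radius less than $1$, then $b(X,S)$ is conjugate to $b(X,0)$, whose inverse is conjugate to $b(X^\top,0)$. So $\mathcal B(X)$ is closed under inversion. The representations of the pairs of pants therefore glue, by amalgamation and HNN extension, and the result is maximal by additivity. ∎
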